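# The jump of a Wigner limit is always positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borwein, Borwein and Straub proved that the Wigner limit of a positive definite quadratic form in $d$ variables exists at $s=d/2-1$. They asked whether, for $d\ge3$, it is discontinuous there for every form. We prove that it is, and that the jump is always positive. For each prescribed spectrum we determine the smallest possible jump up to a factor polynomial in $d$. In dimension three we find the optimal lower bound in terms of the trace. We determine all real $s$ at which the limit exists, and show that it can also exist at infinitely many non-real points to the left of the known strip. Positivity extends to all centred unit cells and all symmetric convex summation shapes, and it fails if either symmetry or convexity is dropped.

## 1. Introduction

Let $d\ge2$, and let $Q(x)=x^TAx$ be positive definite with eigenvalues $\lambda_1\le\dots\le\lambda_d$. For $\Re s<d/2$ put
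$$\sigma_N(s)=\sum_{n\in\mathbb Z^d,\ 0<\|n\|_\infty\le N}Q(n)^{-s}-\int_{\|x\|_\infty\le N+1/2}Q(x)^{-s}\,dx .$$
The *Wigner limit* is $\sigma(s)=\lim_{N\to\infty}\sigma_N(s)$. Let $Z_Q$ be the meromorphically continued Epstein zeta function, and set
$$s_0=\frac d2-1,\qquad C=[-1,1]^d,\qquad \omega=\frac{2\pi^{d/2}}{\Gamma(d/2)},\qquad J_d=\frac{s_0\,\omega}{12}=\frac{\pi^{d/2}}{6\,\Gamma(d/2-1)} .$$

### Previous results

Borwein, Borwein and Straub [3], extending work of Borwein, Borwein and Shail [2], proved that $\sigma=Z_Q$ for $s_0<\Re s<d/2$. Their main theorem [3, Theorem 4.4] says that $\sigma(s_0)$ also exists, and that the *jump* $J(Q)=\sigma(s_0)-Z_Q(s_0)$ is
$$J(Q)=-\frac{s_0}{24}V_Q'(s_0),\qquad V_Q(s)=\int_{\partial C}\frac{(\operatorname{tr}A)Q(x)-2(s+1)|Ax|^2}{Q(x)^{s+2}}\,dS .$$
They showed that $J=J_d$ for $A=I$. They asked whether $V_Q'(s_0)$ can vanish [3, Problem 4.5], and speculated that it is always negative.

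Negativity is established in [3] for scalar $A$ and for diagonal binary forms. The criterion in [3, Proposition 4.7] gives no further cases. It requires $dA^2-(\operatorname{tr}A)A$ to be semidefinite, and since this matrix has eigenvalues $\lambda_j(d\lambda_j-\operatorname{tr}A)$, that forces $A$ to be scalar. (The application in [3, Example 4.8] omits a factor $d$.)

Lewin and Lieb [5, Appendix B] and Lewin [6, Section IV] treat other unit cells. They find an explicit shift when the cell has no dipole and no quadrupole moment. For $\sigma_N$, this hypothesis again means that $A$ is scalar. The energy per particle [4] and smoothly truncated sums [8] are different quantities, given by $Z_Q$ itself. Closed forms for the shape-dependent term of three-dimensional point-charge sums were obtained recently in [10, 11]. To my knowledge, the sign problem of [3] has remained open.

### New results

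**Theorem A (the jump).** We have $V_Q'(s_0)<0$ for every $d\ge2$ and every $Q$. For $d\ge3$ the following hold.

(a) The jump satisfies
$$J_d\,\frac{\lambda_1}{\sqrt{\det A}}\le J(Q)\le J_d\,\frac{\lambda_d}{\sqrt{\det A}},$$
and both inequalities are strict unless $A$ is scalar. In particular, every Wigner limit is discontinuous at $s_0$.

(b) For every $Q$,
$$J(Q)\ge \frac1{8d\log(2d)}\cdot\frac{J_d}{\sqrt{\lambda_3\cdots\lambda_d}}.$$
For every diagonal $Q$, we have $J(Q)\le d\,J_d/\sqrt{\lambda_3\cdots\lambda_d}$.

(c) If $d=3$, then
$$J(Q)>\frac{2}{3\sqrt{\operatorname{tr}A}} .$$
The values of $J(Q)\sqrt{\operatorname{tr}A}$ fill the whole interval $(2/3,\infty)$.

By (b) and the AM–GM inequality, the cubic form minimizes $J$ among forms of trace $d$ up to a factor $8ed\log(2d)$. I do not determine the optimal constant in the analogue of (c) for $d\ge4$.

For the next result, write
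$$\prod_{j=1}^d\frac{\xi_j/2}{\sinh(\xi_j/2)}=\sum_{k\ge0}P_k(\xi),$$
with $P_k$ homogeneous of degree $2k$. With $\nu$ the outer unit normal, define the entire functions
$$c_k(s)=\frac1{2k}\int_{\partial C}\nu\cdot\big[(\nabla P_k)(\partial)\,Q^{-s}\big]\,dS\qquad(k\ge1).$$
Call $s$ *exceptional* if $\Re s\le s_0$, $s\notin\{0,s_0\}$, and $\sigma_N(s)$ converges.

**Theorem B (the set of convergence).** Let $d\ge2$ and $\Re s<d/2$.

(a) For real $s$, the sequence $\sigma_N(s)$ converges if and only if $s\ge s_0$ or $s=0$. It tends to $+\infty$ for $0<s<s_0$ and to $-\infty$ for $s<0$.

(b) For complex $s$, it converges if and only if $c_k(s)=0$ for every $k\ge1$ such that $\Re s\le d/2-k$ and $s\ne d/2-k$. The exceptional points are non-real and have no finite accumulation point.

(c) Let $d\ge3$ and $s_0-\frac12<\alpha<s_0$. There is a diagonal form with an infinite sequence of exceptional points whose real parts tend to $\alpha$. At these points $\sigma(s)=Z_Q(s)$.

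We now allow other cells and shapes. A *cell* is a bounded measurable set $D$ whose $\mathbb Z^d$-translates tile $\mathbb R^d$ up to null sets, and which satisfies $\int_Dy\,dy=0$. Put $\Sigma=\int_Dyy^T\,dy$, and let $0<\mu_1\le\dots\le\mu_d$ be the eigenvalues of $\Sigma A$.

A *window* is a set $K=\{g\le1\}$, where the gauge $g$ is Lipschitz, positively homogeneous of degree one, and positive away from $0$. Windows are Lipschitz domains, and every convex body with $0$ in its interior is a window. We call $K$ *symmetric* if $K=-K$.

With $\Lambda_R=\mathbb Z^d\cap RK$ and $\Omega_R=\Lambda_R+D$, define
$$\sigma_R(s)=\sum_{n\in\Lambda_R\setminus\{0\}}Q(n)^{-s}-\int_{\Omega_R}Q^{-s}\,dx,\qquad \Phi(s)=\int_{\partial K}\frac{\nu\cdot\Sigma Ax}{Q(x)^{s+1}}\,dS .$$
The *standard case* $K=C$, $D=\frac12C$, $R=N$ is the one above. It has $\Sigma=I/12$.

**Theorem C (all cells and shapes).**

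(a) For every cell, every window and $\Re s<d/2$,
$$\sigma_R(s)=Z_Q(s)+s\,\Phi(s)R^{d-2-2s}+O\big(R^{d-3-2\Re s}\log R\big).$$
Thus the jump $J=\lim_{R\to\infty}\sigma_R(s_0)-Z_Q(s_0)$ exists and equals $s_0\Phi(s_0)$.

(b) If $K$ is symmetric and convex, then $\Phi(s)=\int q^{-s-1}\,dm(q)$ for a nonzero positive measure $m$ with compact support in $(0,\infty)$. The conclusion of Theorem B(a) then holds for $\sigma_R$.

(c) Let $d\ge3$, fix $Q$ and $D$, and put $\widehat J=J\sqrt{\det A}/(12J_d)$. If $\mu_1=\mu_d$, then $\widehat J=\mu_1$ for every window. If $\mu_1<\mu_d$, the set of values of $\widehat J$ is:

- exactly $(\mu_1,\mu_d)$, as $K$ ranges over symmetric convex windows;
- all of $\mathbb R$, as $K$ ranges over convex windows;
- all of $\mathbb R$, as $K$ ranges over symmetric windows.

The case $\mu_1=\mu_d$ is the known case without quadrupole moment. The expansions in Section 2 use the cell-by-cell method of [2, 3] and are of classical Euler–Maclaurin type (compare Lyness [7]). The main new ingredient is the positivity of $m$, which holds even though the integrand of $\Phi$ can change sign.

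## 2. Asymptotic expansions

Write $f_s=Q^{-s}$. Its derivatives of order $p$ are $O(|x|^{-2\Re s-p})$, locally uniformly in $s$.

Let $X_s$ be a vector field whose components are fixed linear combinations of derivatives of $f_s$ of positive order. Suppose a bounded measurable set $\Omega$ contains a ball $B$ centred at $0$, up to a null set. Put
$$\mathcal F_s(\Omega)=\int_{\partial B}X_s\cdot\nu\,dS+\int_{\Omega\setminus B}\operatorname{div}X_s\,dx .$$
This is entire in $s$ and independent of $B$. If $\Omega$ is a window, it is the flux of $X_s$ through $\partial\Omega$.

**Lemma 1.** Let $p\ge1$. Suppose that, locally uniformly in $s\in\mathbb C$,
$$r_n(s):=f_s(n)-\int_{n+D}(f_s+\operatorname{div}X_s)\,dx=O(|n|^{-2\Re s-p})\qquad(|n|\to\infty).$$
Then, for $\Re s<d/2$,
$$\sigma_R(s)=Z_Q(s)+\mathcal F_s(\Omega_R)+O(R^{d-p-2\Re s}\log R).$$

*Proof.* Fix $R_0$ so large that all cells $n+D$ with $n\notin\Lambda_{R_0}$ avoid the unit ball. Put $H_R=\sigma_R-\mathcal F_s(\Omega_R)$. For $R\ge R_0$,
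$$H_R-H_{R_0}=\sum_{n\in\Lambda_R\setminus\Lambda_{R_0}}r_n .$$
If $2\Re s\le d-p$, this proves the claim, because constants are absorbed by the error term. If $2\Re s>d-p$, it gives $H_R=H+O(R^{d-p-2\Re s})$, where
$$H=H_{R_0}+\sum_{n\notin\Lambda_{R_0}}r_n .$$
The series is holomorphic in the whole half-plane $2\Re s>d-p$. It remains to show that $H=Z_Q$.

For $\Re s<d/2$,
$$\int_{Q\le\varepsilon^2}f_s\,dx=\frac{\omega}{\sqrt{\det A}}\,\frac{\varepsilon^{d-2s}}{d-2s}.$$
For $\Re s>d/2$, the right side equals $-\int_{Q>\varepsilon^2}f_s$. Hence $\int_{\Omega_{R_0}}f_s$ continues meromorphically to $\mathbb C$, and for $\Re s>d/2$ its continuation is $-\int_{\mathbb R^d\setminus\Omega_{R_0}}f_s$.

For $\Re s>d/2$ the flux of $X_s$ through large spheres tends to zero. So in that range $\mathcal F_s(\Omega_{R_0})=-\int_{\mathbb R^d\setminus\Omega_{R_0}}\operatorname{div}X_s$. All integrals in $H$ therefore cancel, leaving $H=\sum_{n\ne0}f_s(n)$. Analytic continuation completes the proof. ∎

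**Proof of Theorem C(a).** Take
$$X_s=-\tfrac12\Sigma\nabla f_s=s\,Q^{-s-1}\Sigma Ax.$$
The cell has volume $1$ and centroid $0$, so Taylor's formula gives the hypothesis of Lemma 1 with $p=3$.

Since $g$ is Lipschitz, $\Omega_R$ and $RK$ agree almost everywhere outside a shell $\{|g-R|\le c\}$. This shell has volume $O(R^{d-1})$, and on it $\operatorname{div}X_s=O(R^{-2\Re s-2})$. Hence
$$\mathcal F_s(\Omega_R)=\mathcal F_s(RK)+O(R^{d-3-2\Re s}).$$
By homogeneity, $\mathcal F_s(RK)=s\Phi(s)R^{d-2-2s}$. ∎

**Proposition 2.** In the standard case, for every $M\ge1$ and $\Re s<d/2$,
$$\sigma_N(s)=Z_Q(s)+\sum_{k=1}^Mc_k(s)\,(N+\tfrac12)^{d-2s-2k}+O(N^{d-2\Re s-2M-2}).\tag{1}$$
Moreover, $c_1(s)=s\Phi(s)$.

*Proof.* Take $X_s=\sum_{k=1}^M\frac1{2k}(\nabla P_k)(\partial)f_s$. By Euler's identity, $\operatorname{div}X_s=\sum_{k=1}^MP_k(\partial)f_s$.

The functional
$$F\longmapsto F(0)-\int_{C/2}\sum_{k=0}^MP_k(\partial)F\,dx$$
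sends $e^{\xi\cdot x}$ to $O(|\xi|^{2M+2})$ as $\xi\to0$. It therefore annihilates polynomials of degree at most $2M+1$. By Taylor's formula, Lemma 1 applies with $p=2M+2$.

Here $\Omega_N=(N+\frac12)C$ exactly, so homogeneity gives (1) with an extra logarithm in the error. Using $M+1$ in place of $M$ removes the logarithm. Finally, $P_1=-|\xi|^2/24$ gives $c_1=s\Phi$. ∎

## 3. Positivity

The following lemma is an infinitesimal form of Anderson's inequality [1]. We include the short Brunn–Minkowski argument.

**Lemma 3.** Let $K$ be a symmetric convex window and let $v\ne0$. Let $m_v$ be the image under $x\mapsto Q(x)$ of the signed measure $(v\cdot Ax)(v\cdot\nu)\,dS$ on $\partial K$. Then $m_v$ is a positive measure of total mass $|K|\,Q(v)$.

*Proof.* The total mass follows from the divergence theorem.

Let $E_q=\{Q\le q\}$ and $L=(K+tv)\cap E_q$. Then $-L=(K-tv)\cap E_q$ by symmetry, and $\frac12L+\frac12(-L)\subset K\cap E_q$ by convexity. The Brunn–Minkowski inequality gives $|L|\le|\frac12L+\frac12(-L)|$. Hence
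$$|(K+tv)\cap E_q|\le|K\cap E_q|\qquad(t\in\mathbb R).$$

Let $\psi\in C_c^\infty(0,\infty)$ be nonnegative, and put $F(x)=\frac12\int_{Q(x)}^\infty\psi(q)\,dq$. The smooth function
$$h(t)=\int_KF(x+tv)\,dx=\frac12\int_0^\infty\psi(q)\,|(K+tv)\cap E_q|\,dq$$
has a maximum at $t=0$. Since $\partial_vF=-\psi(Q)\,v\cdot Ax$, we obtain
$$0\le-h''(0)=-\int_K\partial_v^2F\,dx=\int_{\partial K}\psi(Q)\,(v\cdot Ax)(v\cdot\nu)\,dS=\int\psi\,dm_v .$$
As $\psi\ge0$ was arbitrary, $m_v$ is positive. ∎

Choose orthonormal eigenvectors $u_j$ of $A^{1/2}\Sigma A^{1/2}$ with eigenvalues $\mu_j$, and put $v_j=A^{-1/2}u_j$. Then
$$\Sigma=\sum_j\mu_jv_jv_j^T,\qquad Q\Big(\sum_jz_jv_j\Big)=|z|^2.\tag{2}$$

**Proof of Theorems C(b) and B(a).** By (2) and Lemma 3, we may take $m=\sum_j\mu_jm_{v_j}$. In particular,
$$\Phi(s)>0\qquad\text{for every real }s.\tag{3}$$
The assertions about real $s$ follow from (3), Theorem C(a), and the identity $\sigma_R(0)=-1$. ∎

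**Proof of Theorem B(b).** If the stated coefficients vanish, then (1) with $M$ large shows convergence.

Otherwise, let $k$ be the least index violating the condition. All earlier coefficients vanish. If $\Re s<d/2-k$, the $k$th term of (1) is unbounded and dominates the rest. If $\Re s=d/2-k$, the rest converges, while the $k$th term is a nonzero multiple of $(N+\frac12)^{-2i\Im s}$ with $\Im s\ne0$. This sequence diverges, because its phase is unbounded and has increments tending to zero.

Every exceptional point is therefore a zero of the entire function $\Phi$. By (3), these zeros are non-real and have no finite accumulation point. ∎

**Proof that $V_Q'(s_0)<0$.** The integrand of $V_Q$ is $\operatorname{div}(Q^{-s-1}Ax)$. For $r>1$, its integral over $rC\setminus C$ is $12\Phi(s)(r^{d-2-2s}-1)$, with $\Phi$ taken in the standard case. Differentiating at $r=1$ gives
$$V_Q(s)=12(d-2-2s)\,\Phi(s).$$
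Thus $V_Q'(s_0)=-24\,\Phi(s_0)<0$ by (3). This settles [3, Problem 4.5]. ∎

## 4. The range of the jump

Let $K'$ be the window $K$ in the coordinates $z$ of (2). The map $z\mapsto x$ has Jacobian of absolute value $(\det A)^{-1/2}$. Changing variables in the flux $\Phi(s_0)$ gives, for $d\ge3$,
$$\widehat J=\sum_j\mu_j\tau_j,\qquad \tau_j=\frac1\omega\int_{\partial K'}\frac{z_j\nu_j}{|z|^d}\,dS.\tag{4}$$
In electrostatics, the $\tau_j$ are the diagonal entries of the depolarizing tensor of $K'$ at the origin [9].

The measure $(z\cdot\nu)|z|^{-d}\,dS$ is the solid angle, so $\sum_j\tau_j=1$. If $K'=\prod_j[-l_j,l_j]$, then $\tau_j$ is the fraction of the full solid angle subtended by the two faces $z_j=\pm l_j$.

Let $\rho$ be the radial function of $K'$. Apply the divergence theorem between a small sphere and $\partial K'$. This gives
$$\widehat J=\frac1d\sum_j\mu_j+\frac1\omega\int_{S^{d-1}}Y(\theta)\log\rho(\theta)\,d\theta,\qquad Y(\theta)=\sum_j\mu_j(1-d\,\theta_j^2),\tag{5}$$
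where we used $\int_{S^{d-1}}Y=0$.

**Proof of Theorems C(c) and A(a).** The case $\mu_1=\mu_d$ is immediate from (4). Assume $\mu_1<\mu_d$.

Each of the three classes of windows is closed under convex combinations of gauges. By (5), $\widehat J$ is continuous along such combinations. So each of the three sets of values is an interval.

*Symmetric convex windows.* Lemma 3, applied to the form $|z|^2$, the body $K'$ and the vector $e_j$, shows that every $\tau_j$ is strictly positive. Hence $\mu_1<\widehat J<\mu_d$. For boxes with $l_j\to0$ and the other sides fixed, $\tau_j\to1$. Taking $j=1$ and $j=d$ shows that both endpoints are approached.

*Convex windows.* We have $Y(e_1)>0>Y(e_d)$. Let $\Gamma$ be a closed convex circular cone about $e_1$, or about $e_d$, so narrow that $Y$ does not vanish on $\Gamma\cap S^{d-1}$. With $B$ the closed unit ball, take
$$K'=(\Gamma\cap B)+\varepsilon B.$$
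Then $\rho=1+\varepsilon$ on $\Gamma\cap S^{d-1}$, and $1\le\rho/\varepsilon\le1/\operatorname{dist}(\theta,\Gamma)$ elsewhere. The function $\log\operatorname{dist}(\theta,\Gamma)$ is integrable on $S^{d-1}\setminus\Gamma$. Therefore
$$\int Y\log\rho=\int Y\log(\rho/\varepsilon)=\log(1/\varepsilon)\int_{\Gamma\cap S^{d-1}}Y+O(1).$$
As $\varepsilon\to0$, the two choices of cone give $\widehat J\to+\infty$ and $\widehat J\to-\infty$.

*Symmetric windows.* Use $K'\cup(-K')$, with $K'$ as in the previous paragraph. Its gauge is a minimum of two Lipschitz gauges, so it is a window. Since $Y$ is even, the same estimate holds with $\Gamma\cup(-\Gamma)$ in place of $\Gamma$. This proves Theorem C(c).

In the standard case $\mu_j=\lambda_j/12$, so (4) reads
$$J(Q)=\frac{J_d}{\sqrt{\det A}}\sum_j\lambda_j\tau_j,\qquad \tau_j>0,\quad\sum_j\tau_j=1.\tag{6}$$
This proves Theorem A(a). ∎

## 5. Proof of Theorem A(b)

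We work in the standard case, where $v_j=\lambda_j^{-1/2}u_j$. Let $z$ be a standard Gaussian vector with density $\gamma$, and put $x=\sum_jz_jv_j$. Then $x$ has covariance $A^{-1}$. Define
$$U(r)=\mathbb P(\|x\|_\infty\le r)=\int_{rK'}\gamma\,dz,\qquad b_j(r)=\int_{rK'}(1-z_j^2)\,\gamma\,dz .$$
Clearly $b_j\le U$, and differentiation gives $\sum_jb_j=rU'$. By the divergence theorem and Lemma 3,
$$b_j(r)=r^d\int_{\partial K'}\gamma(rz)\,z_j\nu_j\,dS\ge0 .$$
Since $\int_0^\infty r^{d-1}\gamma(rz)\,dr=\omega^{-1}|z|^{-d}$, we also have $\tau_j=\int_0^\infty b_j(r)\,dr/r$.

Put $\varphi=U/r$. The sum $\sum_{j\ge2}b_j$ is nonnegative, and it is at least $rU'-U=r^2\varphi'$. Hence
$$1-\tau_1\ge\int_0^\infty r\,\max(\varphi'(r),0)\,dr.\tag{7}$$

We need two estimates for $U$. First, $\|x\|_\infty\le r$ implies $z_1^2/\lambda_1+z_2^2/\lambda_2\le d\,r^2$. The density of $(z_1,z_2)$ is at most $1/(2\pi)$, so
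$$\varphi(r)\le\kappa r,\qquad \kappa=\tfrac d2\sqrt{\lambda_1\lambda_2}.$$
Second, each $x_i$ has variance at most $1/\lambda_1$, so $U(r)\ge1-d\,e^{-\lambda_1r^2/2}$. Thus $U(r_*)\ge\frac12$ for $r_*^2=2\log(2d)/\lambda_1$.

Using $r\ge\varphi/\kappa$ and $\varphi(0+)=0$ in (7), we get
$$1-\tau_1\ge\frac1\kappa\int_0^{r_*}\varphi\varphi'\,dr=\frac{\varphi(r_*)^2}{2\kappa}\ge\frac{\sqrt{\lambda_1/\lambda_2}}{8d\log(2d)}.$$
Since $\sum_j\lambda_j\tau_j\ge\lambda_2(1-\tau_1)$, the lower bound follows from (6).

Now let $A=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. Then $K'$ is a box, so $\tau_j=\mathbb P(|x_j|=\|x\|_\infty)$. The $x_i$ are independent, and $\mathbb P(|x_i|\le t)\le t\sqrt{\lambda_i}$. Conditioning on $x_j$ gives
$$\tau_2\le\sqrt{\lambda_1}\,\mathbb E|x_2|\le\sqrt{\lambda_1/\lambda_2},\qquad \tau_j\le\sqrt{\lambda_1\lambda_2}\,\mathbb Ex_j^2=\frac{\sqrt{\lambda_1\lambda_2}}{\lambda_j}\quad(j\ge3).$$
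Also $\tau_1\le1$. Hence $\lambda_j\tau_j\le\sqrt{\lambda_1\lambda_2}$ for every $j$, and (6) gives the upper bound. ∎

## 6. Proof of Theorem A(c)

Let $d=3$, $A=(a_{ij})$ and $f=Q^{-1/2}$. By Theorem C(a),
$$24J=-\int_{\partial C}\partial_\nu f\,dS=\int_{\partial C}Q^{-3/2}\,Ax\cdot\nu\,dS.\tag{8}$$
Permuting coordinates does not change $J$. We may therefore assume that $(A^{-1})_{33}$ is the largest diagonal entry of $A^{-1}$.

**Step 1: edges and faces.** Let $L_k$ be the integral of $f$ over the four edges of $C$ parallel to $e_k$. Let $S_k$ be its integral over the two faces $x_k=\pm1$. On the face $x_1=1$, Euler's identity gives
$$-\partial_1f=\partial_2(x_2f)+\partial_3(x_3f)-f.$$
Integrate this, and do the same on the other faces. Each edge lies on two faces, so
$$24J=2\sum_kL_k-\sum_kS_k.\tag{9}$$

**Step 2: a Gaussian formula.** Let $\xi$ be a centred Gaussian vector with covariance $A$, and write $\langle\phi\rangle=\sqrt{2\pi}\,\mathbb E\phi(\xi)$. For $p$ linearly independent of $e_k$,
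$$\int_{-1}^1f(p+te_k)\,dt=\Big\langle\frac{\mathbf 1_{|\xi\cdot p|<|\xi_k|}}{|\xi_k|}\Big\rangle.\tag{10}$$
To see this, let $h(u,v)$ be the joint density of $(\xi\cdot p,\xi_k)$. Substituting $u=-tv$ turns the expectation into $\int_{-1}^1\int_{\mathbb R}h(-tv,v)\,dv\,dt$. The inner integral is the density of $\xi\cdot(p+te_k)$ at $0$, which is $f(p+te_k)/\sqrt{2\pi}$.

Put $(a,b,c)=(|\xi_1|,|\xi_2|,|\xi_3|)$, and let $T$ be the event that $a,b,c$ are the sides of a triangle. From (10),
$$L_3=\Big\langle\frac2c\mathbf 1_T+\frac4c\mathbf 1_{c>a+b}\Big\rangle .$$
Integrating (10) across a face gives
$$\begin{aligned}S_1&=\Big\langle\frac2{bc}\,\big|[a-b,a+b]\cap[-c,c]\big|\Big\rangle\\&=\Big\langle\frac{2(b+c-a)}{bc}\mathbf 1_T+\frac4c\mathbf 1_{c>a+b}+\frac4b\mathbf 1_{b>a+c}\Big\rangle .\end{aligned}$$
Insert these formulas and their permutations into (9). The terms outside $T$ cancel, and we obtain
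$$24J=\Big\langle\frac{2(a^2+b^2+c^2)}{abc}\mathbf 1_T\Big\rangle .$$
Consequently,
$$24J-2L_3=\Big\langle\frac{2\big((a-b)^2+c^2\big)}{abc}\mathbf 1_T-\frac8c\mathbf 1_{c>a+b}\Big\rangle.\tag{11}$$

**Step 3: the quantity (11) is nonnegative.** Let $\phi$ be even and homogeneous of degree $-1$. Writing $\xi=t(y,1)$ and integrating over $t$ shows that $\langle\phi\rangle$ is a fixed positive multiple of
$$\int_{\mathbb R^2}\frac{\phi(y,1)}{|A^{-1/2}(y,1)|^2}\,dy.$$
Write $y=r\theta$ with $|\theta_1|+|\theta_2|=1$, so that $dy=r\,dr\,|d\theta_1|$. Fix $\theta$ with $\delta:=\big||\theta_1|-|\theta_2|\big|\in(0,1)$; this excludes only finitely many directions. Along the ray,
$$c=1,\qquad a+b=r,\qquad|a-b|=\delta r,\qquad ab=\tfrac14(1-\delta^2)r^2,$$
and $T$ is the range $1<r<1/\delta$.

Set
$$\beta=A^{-1/2}e_3,\qquad \eta=A^{-1/2}(\theta,0),\qquad W(r)=|\beta+r\eta|^{-2}.$$
Our choice of the third coordinate and the triangle inequality give $|\eta|\le|\beta|$. It suffices to prove
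$$\int_1^{1/\delta}\frac{1+\delta^2r^2}{(1-\delta^2)\,r}\,W(r)\,dr\ge\int_0^1rW(r)\,dr.\tag{12}$$

For $0<r\le1$,
$$|\beta+r\eta|^2-|r\beta+\eta|^2=(1-r^2)(|\beta|^2-|\eta|^2)\ge0,$$
so $W(1/r)\ge r^2W(r)$. After the substitution $r\mapsto1/r$, the left side of (12) is therefore at least
$$\int_\delta^1\frac{r^2+\delta^2}{(1-\delta^2)\,r}\,W\,dr=\int_\delta^1\Big(r+\frac{\delta^2}{1-\delta^2}\cdot\frac{1+r^2}{r}\Big)W\,dr\ge\int_\delta^1rW\,dr+\frac{2\delta^2}{1-\delta^2}\int_\delta^1W\,dr.$$

Next, $w(r)=(1+r)^2W(r)$ is nondecreasing on $[0,1]$. Indeed, $1/w=|(1-t)\beta+t\eta|^2$ with $t=r/(1+r)\in[0,\frac12]$. This is a convex function of $t$ whose derivative at $t=\frac12$ is $|\eta|^2-|\beta|^2\le0$. The function $r/(1+r)^2$ is also increasing on $[0,1]$. Hence
$$\frac{2\delta^2}{1-\delta^2}\int_\delta^1W\,dr\ge\frac{2\delta^2w(\delta)}{1-\delta^2}\int_\delta^1\frac{dr}{(1+r)^2}=\frac{\delta^2w(\delta)}{(1+\delta)^2}\ge\int_0^\delta rW\,dr .$$
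This proves (12), and so
$$12J\ge L_3.\tag{13}$$

**Step 4: the bound.** The four edges parallel to $e_3$ have total length $8$. The mean of $Q$ over them is $a_{11}+a_{22}+a_{33}/3$. By (13) and Jensen's inequality,
$$J\ge\frac23\Big(a_{11}+a_{22}+\frac{a_{33}}3\Big)^{-1/2}>\frac2{3\sqrt{\operatorname{tr}A}}.$$

**Step 5: the range.** For $A=\operatorname{diag}(1,1,\varepsilon)$, formula (8) gives
$$24J=4\int_{[-1,1]^2}\frac{dy}{(1+y_1^2+\varepsilon y_2^2)^{3/2}}+2\varepsilon\int_{[-1,1]^2}\frac{dy}{(\varepsilon+|y|^2)^{3/2}}.$$
As $\varepsilon\to0$, the first term tends to $8\sqrt2$, and the second is at most $4\pi\sqrt\varepsilon$. Thus $J\sqrt{\operatorname{tr}A}\to2/3$.

For $Q=(x_1-x_2)^2+\varepsilon|x|^2$, the largest diagonal entry of $A^{-1}$ is $(A^{-1})_{33}=1/\varepsilon$, so (13) applies. On the edge $x_1=x_2=1$ we have $Q\le3\varepsilon$. Hence $J\sqrt{\operatorname{tr}A}\to\infty$ as $\varepsilon\to0$.

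By (8), $J$ is continuous on the connected set of positive definite matrices. So every value in $(2/3,\infty)$ occurs. ∎

## 7. Proof of Theorem B(c)

**Lemma 4.** Let $B=\prod_{j=1}^n[-l_j,l_j]$ with all $l_j>0$, and let $G(w)=\pi^{n/2}\Gamma(w-n/2)/\Gamma(w)$. Uniformly for $\Re w$ in a compact subset of $(n/2,\infty)$, as $t=\Im w\to+\infty$,
$$\int_B(1+|y|^2)^{-w}\,dy=G(w)\big(1+O(t^{-1/2})\big).$$

*Proof.* Expand $\mathbf 1_B=\prod_j(1-\mathbf 1_{|y_j|>l_j})$. All resulting integrals converge absolutely. The leading one is the integral over $\mathbb R^n$, which equals $G(w)$.

Consider a term with $k\ge1$ restricted variables. Integrate out the other variables and put $u_j=y_j^2$. Up to sign, the term becomes
$$\pi^{(n-k)/2}\frac{\Gamma(w')}{\Gamma(w)}\int_{u_j>l_j^2}\Big(1+\sum u_j\Big)^{-w'}\prod u_j^{-1/2}\,du,\qquad w'=w-\frac{n-k}2 .$$
On the product of the quadrants $\{\Re u_j\ge l_j^2,\ \Im u_j\le0\}$, the integrand is holomorphic and is
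$$O\Big(\big(1+\textstyle\sum|u_j|\big)^{-\Re w'}\prod|u_j|^{-1/2}\Big).$$
Since $\Re w'>k/2$, we may rotate the contours one at a time to $u_j=l_j^2-iv_j$, $v_j\ge0$.

On the new contours the bound gains the factor $\exp(-t\arctan(v/c))$, where $v=\sum v_j$ and $c=1+\sum l_j^2$. The region $v\le c$ contributes $O(t^{-k})$, and the region $v>c$ contributes $O(e^{-\pi t/4})$.

By Stirling's formula, $|\Gamma(w')/\Gamma(w)|\asymp t^{-(n-k)/2}$ and $|G(w)|\asymp t^{-n/2}$. So the term is $O(t^{-k/2}|G(w)|)$. ∎

Let $A=\operatorname{diag}(a_1,\dots,a_d)$. In the standard case,
$$\Phi(s)=\frac16\sum_ia_i\int_{[-1,1]^{d-1}}\Big(a_i+\sum_{j\ne i}a_jy_j^2\Big)^{-s-1}dy .$$
Rescale the variables and apply Lemma 4 with $n=d-1$ and $w=s+1$. For $\Re s$ in a compact subset of $(s_0-\frac12,s_0)$ and $\Im s\to+\infty$, this gives
$$\frac{6\sqrt{\det A}}{G(s+1)}\,\Phi(s)=\sum_ia_i^{d/2-s}+O\big((\Im s)^{-1/2}\big).$$

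Choose $a_1=(d-1)^{1/(d/2-\alpha)}>1$ and $a_2=\dots=a_d=1$. The main term $a_1^{d/2-s}+d-1$ is periodic in $\Im s$, with simple zeros at
$$\alpha+\frac{(2\ell+1)\pi i}{\log a_1},\qquad \ell\in\mathbb Z .$$
Fix any sufficiently small radius. By Rouché's theorem, for all large $\ell$ the disc of that radius about the $\ell$th point contains a zero of $\Phi$.

So $\Phi$ has infinitely many zeros in $s_0-\frac12<\Re s<s_0$, with real parts tending to $\alpha$. At each of them, (1) with $M=1$ gives $\sigma_N(s)\to Z_Q(s)$. ∎
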